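\documentclass{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\H}{{\mathcal H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\fs}{{\mathfrak s}}

\title{Schur elements and the representation type of
Hecke algebras of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ariki's theorem that the Poincar\'e polynomial
determines the representation type of a Hecke algebra of classical type,
and of his classification for type $B$ with two parameters. The finite
and tame cases follow from one theorem on symmetric orders with small
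Schur elements. The wild cases come down to counting a few standard
tableaux. No decomposition number is computed.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Throughout, $F$ is an algebraically closed field. A finite dimensional
$F$--algebra is {\sf finite} when it has finitely many indecomposable
modules up to isomorphism. It is {\sf tame} when it is not finite, but
almost all its indecomposable modules of any given dimension lie in
finitely many one--parameter families. It is {\sf wild} when it receives
an exact tensor functor from the finite dimensional
$F\langle X,Y\rangle$--modules which preserves indecomposability and
non--isomorphism. By Drozd's theorem \cite{Dr}, exactly one of these
holds; this is the {\sf representation type}.

\subsection{}
Let $q\in F\setminus\{0,1\}$ have multiplicative order $e\le\infty$. For
a Weyl group $W$, let $\H_W(q)$ be the Hecke algebra with quadratic
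relations $(T_s-q)(T_s+1)=0$. Let $m(W)$ be the multiplicity of $q$ as a
root of the Poincar\'e polynomial $P_W(x)=\sum_{y\in W}x^{\ell(y)}\in
F[x]$. In types $A_{n-1}$, $B_n$, $D_n$ we write $\H^A_n(q)$,
$\H^B_n(q)$, $\H^D_n(q)$. We write $\H_n(q,Q)$ for the algebra of type
$B_n$, generated by $T_0,\dots,T_{n-1}$, in which the relation for $T_0$
is $(T_0-Q)(T_0+1)=0$, with $Q\in F^\times$.

Uno \cite{U} found when $\H^A_n(q)$ is finite, Erdmann and Nakano
\cite{EN} classified its blocks by representation type, and Ariki and
Mathas \cite{AM} found when $\H_n(q,Q)$ is finite. Building on these
works, Ariki \cite{A1} determined the representation type of
$\H_n(q,Q)$, and proved for $W$ of classical type that
\[
\H_W(q)\text{ is finite if $m(W)\le1$, tame if $m(W)=e=2$, and wild
otherwise.}
\]
His proof obtains decomposition numbers from canonical bases and then
works out radical series. The later results for individual blocks use
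quiver Hecke algebras and derived equivalences \cite{A2}, \cite{A3},
\cite{ASW}, or abacus combinatorics \cite{LQ}.

We reprove the displayed statement as Theorem \ref{final}, and the other
main theorems of \cite{A1} as Theorems \ref{separated}, \ref{two} and
\ref{one}. None of the classifications just mentioned is used. Beyond
their standard bases, we need only the seminormal representations, the
Schur elements and the cellularity of Hecke algebras.

There are two ideas. First, a symmetric $F[[t]]$--order whose Schur
elements all divide $t$ is glued from oriented cycles (Theorem
\ref{orders}). This gives the finite cases. In the tame cases some
quadratic relation has a double root, and we deform it to $(T-a)^2=t$.
The Schur elements then have order at most two in $\sqrt t$, so they
divide $t$ and the same theorem applies. Second, a Schur element of high
order forces a certain local algebra $\epsilon\H\epsilon$ to have large
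dimension and small Loewy length, hence many generators (Lemma
\ref{binary}). This gives wildness.

Theorem \ref{orders} is modelled on the theory of blocks of defect one.
See Geck \cite{Ge} for Hecke algebras, and Plesken \cite{Pl}, Roggenkamp
\cite{Ro} and Gnedin \cite{Gn} for orders glued from hereditary ones. The
order of a Schur element was identified with Fayers' weight by
Chlouveraki and Jacon \cite{CJ2}. Cutting by the idempotents of residue
sequences is a standard method for quiver Hecke algebras \cite{A2},
\cite{ASW}. The quiver in Lemma \ref{loops}(2), its use for tensor
products, and the covering in Lemma \ref{N} are taken from \cite{A1}. We
have not seen the passage to $\sqrt t$, or the counting argument of Lemma
\ref{binary}, used for this problem before.

Characteristic two needs care. It is excluded in type $D$ in \cite{A1}.
It must be excluded in type $B$ as well, since the displayed statement is
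false there (Remark \ref{bad}). Also, the algebras listed as tame in
\cite{A1} for $e\ge3$ are wild in characteristic two. We prove this in
the appendix, so that our results on $\H_n(q,Q)$ hold in every
characteristic. We do not claim that these exceptions are new; compare
\cite{A3} and \cite{ASW}.

Section 2 contains the general tools. Section 3 deals with $\H_n(q,Q)$,
section 4 with irreducible $W$, and section 5 with arbitrary $W$. A
reader who wants only Theorem \ref{final} may skip Lemma \ref{N}, (case
2), (case 4) and the appendix.

\section{Preliminaries}
\subsection{}
Order the types as semisimple, finite, tame, wild, and write
$B\preceq A$ if the type of $B$ is at most that of $A$. We have
$B\preceq A$ in each of the following situations.
\begin{itemize}
\item[(a)]
$B$ is a quotient of $A$, or $B=\epsilon A\epsilon$ for an idempotent
$\epsilon$ \cite[I.4.7]{Er}.
\item[(b)]
$B$ is a bimodule summand of $M\otimes_AM'$, for some bimodules
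${}_BM_A$ and ${}_AM'_B$ which are finitely generated and projective on
each side \cite[Theorem 6]{Pe}.
\end{itemize}
The assertion about semisimplicity is immediate in both. A Hecke algebra
$A$ is free on each side over a parabolic subalgebra $B$, and $B$ is a
bimodule summand of it. So $B\preceq A$ by (b).

\begin{lem}\label{D}
If $\ch F\ne2$ and $n\ge2$, then $\H^D_n(q)$ and $\H_n(q,1)$ have the
same type. Here $D_2=A_1\times A_1$ and $D_3=A_3$.
\end{lem}
\begin{proof}
In $A=\H_n(q,1)$ we have $T_0^2=1$. The elements
$T_0T_1T_0,T_1,\dots,T_{n-1}$ generate a copy $B$ of $\H^D_n(q)$, with
$A=B\oplus T_0B$ and $T_0B=BT_0$ \cite[\S10.4]{GP}. Thus $B\preceq A$.
The element $\frac12(1\otimes1+T_0\otimes T_0)$ commutes with $A$ and
splits the multiplication $A\otimes_BA\to A$. Thus $A\preceq B$.
\end{proof}

\subsection{}
We turn to criteria for wildness. For a primitive idempotent $\epsilon$
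of $A$, put $R=\Rad(\epsilon A\epsilon)$ and $g(\epsilon)=\dim R/R^2$.

\begin{lem}\label{loops}
\begin{itemize}
\item[(1)]
If $g(\epsilon)\ge2$ then $A$ is not finite. If $g(\epsilon)\ge3$ then
$A$ is wild.
\item[(2)]
Suppose that $g(\epsilon)\ge2$, and that a primitive idempotent
$\epsilon'$ satisfies $\epsilon'A\epsilon\ne0$ and
$\epsilon A\epsilon'A\epsilon\subset R^2$. Then $A$ is wild.
\item[(3)]
Suppose that $A$ is symmetric, $g(\epsilon)\ge2$, and
$\dim\epsilon'A\epsilon=1$ for a primitive idempotent $\epsilon'$. Then
$A$ is wild.
\end{itemize}
\end{lem}
\begin{proof}
The separated quiver of a finite algebra is a union of Dynkin diagrams,
and that of a tame algebra is a union of Dynkin and Euclidean diagrams
\cite[X.2]{ARS}, \cite[I.10]{Er}. The quiver of $\epsilon A\epsilon$ has
$g(\epsilon)$ loops, which gives (1).

In (2) we have $A\epsilon'\not\simeq A\epsilon$, so we may take
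$\epsilon'$ orthogonal to $\epsilon$. The quiver of
$(\epsilon+\epsilon')A(\epsilon+\epsilon')$ has at least two loops at
$\epsilon$ and an arrow joining the two vertices. Its separated quiver
contains a double edge with a further edge attached.

In (3), $R$ kills the one dimensional right module $\epsilon'A\epsilon$.
So $\epsilon A\epsilon'A\epsilon$ lies in the socle of the symmetric
local algebra $\epsilon A\epsilon$. This socle is simple and
$g(\epsilon)\ge2$, so $R^2$ is nonzero and contains it. Now (2) applies.
\end{proof}

\begin{cor}\label{products}
\begin{itemize}
\item[(1)]
Let $e\ge3$. If $P_W(q)=0$, then some block of $\H_W(q)$ has two
non--isomorphic simple modules. If $P_{W_1}(q)=P_{W_2}(q)=0$, then
$\H_{W_1\times W_2}(q)$ is wild.
\item[(2)]
Let $e=2$. Then $\H_W(q)$ is not finite in types $A_1^2$ and $B_2$, and
it is wild in types $A_1^3$ and $B_2\times A_1$.
\end{itemize}
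\end{cor}
\begin{proof}
(1) Let $A=\H_W(q)$. The element $z=\sum_yT_y$ spans a copy of the module
${\bf1}:T_s\mapsto q$, and $z^2=P_W(q)z=0$. So $\bf1$ is not injective.
It has no self--extensions, because $q\ne-1$ makes every $T_s$
diagonalizable. Hence it has a non--split extension by another simple
module. This gives non--conjugate primitive idempotents
$\epsilon,\epsilon'$ with $\epsilon A\epsilon'\ne0$. As $A$ is symmetric,
$0\ne\epsilon A\epsilon'A\epsilon\subset R$.

Choose such $\epsilon_i,\epsilon_i',R_i$ for $W_1$ and $W_2$. Then
$g(\epsilon_1\otimes\epsilon_2)\ge2$, and $R_1\otimes R_2$ lies in the
square of the radical. So Lemma \ref{loops}(2) applies to
$\epsilon_1\otimes\epsilon_2$ and $\epsilon_1'\otimes\epsilon_2'$.

(2) In these types $T_i\mapsto X_i-1$ defines a surjection onto
$F[X_1,\dots,X_r]/(X_1^2,\dots,X_r^2)$, where $r$ is the rank. Apply
Lemma \ref{loops}(1).
\end{proof}

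Let $N$ be the path algebra of $\bullet\rightleftarrows\bullet$ modulo
the paths of length three. It is the Brauer tree algebra with two edges
and no exceptional vertex. The next lemma is known from Han's list
\cite{Ha}; we recall the argument.

\begin{lem}\label{N}
$N\otimes F[X]/(X^2)$ is wild.
\end{lem}
\begin{proof}
This algebra has a Galois covering by the grid $\mathbb Z^2$, with arrows
pointing right and down. All squares commute, and three horizontal or two
vertical arrows compose to zero. Kill all vertices except the following
nine.
\[
\begin{array}{ccccccccc}
&&&&&&&&2\\
&&&&&&&&\downarrow\\
&&&&4&\to&6&\to&4\\
&&&&\downarrow&&\downarrow&&\\
&&4&\to&6&\to&4&&\\
&&\downarrow&&&&&&\\
1&\to&2&&&&&&
\end{array}
\]
The only relation left is the commutativity of the square. So the Tits
form takes the value $145-162+16=-1$ on the dimension vector shown. An
algebra without oriented cycles which is not wild has a weakly
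nonnegative Tits form \cite[1.3]{dlP}. Hence the covering is wild, and an
algebra with a wild Galois covering is wild \cite[Proposition 2]{DS}.
\end{proof}

\subsection{}
All our upper bounds come from the next theorem. Let $\O=F[[t]]$ and
$K=F((t))$. Let $\Lambda$ be an $\O$--algebra, free of finite rank, with
a symmetrizing trace $\tau$. Thus
\begin{equation}\label{selfdual}
\Lambda=\{a\in K\Lambda\mid\tau(a\Lambda)\subset\O\}.
\end{equation}
Assume that $K'\Lambda$ is split semisimple for a finite extension $K'$
of $K$, with valuation ring $\O'$. The {\sf Schur elements} $c_\chi$ are
defined by $\tau=\sum_\chi\chi/c_\chi$, where $\chi$ runs over the
irreducible characters of $K'\Lambda$.

\begin{thm}\label{orders}
Suppose that $t/c_\chi\in\O'$ for every $\chi$.
\begin{itemize}
\item[(1)]
$\Lambda/t\Lambda$ is finite or tame.
\item[(2)]
Suppose also that $K'=K$, and that the columns of the decomposition
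matrix are linearly independent modulo $2$. Then each non--simple block
of $\Lambda/t\Lambda$ is a Brauer tree algebra without exceptional
vertex. In particular, $\Lambda/t\Lambda$ is finite.
\end{itemize}
\end{thm}
\begin{proof}
Cutting by an idempotent, we may assume that $\Lambda$ is basic; the
Schur elements do not change. A finite extension of $K$ has the form
$F((\varpi))$ and has trivial Brauer group \cite[X, \S7]{Se}. So
$K\Lambda$ is a product of algebras $M_d(F((\varpi)))$. For each factor,
choose a $\Lambda$--stable $F[[\varpi]]$--lattice $L$ in the simple
module. Choose a basis of $L$ adapted to a composition series of
$L/\varpi L$, whose factors are one dimensional. Then
$\Lambda\subset\Gamma$, where $\Gamma$ is the product of the rings of
matrices over $F[[\varpi]]$ which are upper triangular modulo $\varpi$.

The ring $\Gamma$ is the completed path algebra of a disjoint union
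$\Delta$ of oriented cycles, one for each factor. We write
$\Gamma=\bigoplus_vF1_v\oplus J$, where $v$ runs over the vertices of
$\Delta$ and $J$ is the arrow ideal.

The key point is that $J\subset\Lambda$. Let $a\in J$ and $b\in\Lambda$.
Then $ab\in J$, so the powers of $ab$ tend to zero, and each $\chi(ab)$
lies in the maximal ideal of $\O'$. Hence so does
$t\tau(ab)=\sum_\chi(t/c_\chi)\chi(ab)$. This element belongs to $K$, so
$\tau(ab)\in\O$. By (\ref{selfdual}), $a\in\Lambda$.

Now $\Lambda/J$ is a subalgebra of $\bigoplus_vF1_v$. So there is a
partition of the vertices into classes $C$ such that
\[
\Lambda=\bigoplus_CF1_C\oplus J,\qquad\text{where }1_C=\sum_{v\in C}1_v.
\]
Let $a\in\bigoplus_{v\in C}F1_v$. Then $ta\in J$, so
$\tau(a)\in t^{-1}\O$. Since $a\Lambda\subset Fa+J$, (\ref{selfdual})
shows that $\tau(a)\in\O$ only if $a\in F1_C$. Therefore
$|C|-1\le\dim t^{-1}\O/\O=1$.

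Thus $\Lambda$ is obtained from $\Gamma$ by gluing some pairs of
vertices. At most two arrows start, and at most two end, at each vertex
of the glued quiver. A path is zero unless it comes from a path in
$\Delta$. So $\Lambda/J^r$ is special biserial for $r\ge2$, and hence it
is finite or tame \cite[Corollary 2.4]{WW}. As $J^r\subset t\Lambda$ for
large $r$, this proves (1).

In (2), the cycles are indexed by the $\chi$, and we may take $\varpi=t$.
If $\{v\}$ is a class on the cycle $\chi$, then
$1/c_\chi=\tau(1_v)\in\O$. By (\ref{selfdual}), $M_d(\O)$ is then a
direct factor of $\Lambda$, and we discard it. The remaining classes are
the edges of a graph with vertices $\chi$. Its incidence matrix is the
decomposition matrix, a loop contributing the entry $2$. The columns
along a circuit would add up to zero modulo $2$, so the graph is a
forest.

Finally, $t=\sum_vz_v$, where $z_v$ is the path going once round the
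cycle from $v$. Reducing modulo $t$ therefore imposes $z_v+z_{v'}=0$ for
each edge $\{v,v'\}$. Colour the forest with two colours, and change the
sign of one arrow in each cycle of the first colour. The relations become
$z_v=z_{v'}$. This is the standard presentation of Brauer tree algebras
with all multiplicities one, and these are finite; see \cite{Sc}.
\end{proof}

\section{The case of $\H_n(q,Q)$}
\subsection{}
Write $\H_n=\H_n(q,Q)$, and replace $T_0$ by $-T_0$, so that its
eigenvalues are $1$ and $-Q$. Choose lifts $\hat q,\hat Q_1,\hat
Q_2\in F[[\pi]]$ of $q,1,-Q$. Let $\hat\H_n$ be the Hecke algebra over
$F[[\pi]]$ in which $T_0$ has eigenvalues $\hat Q_1,\hat Q_2$ and the
other $T_i$ have eigenvalues $\hat q,-1$. Like every Hecke algebra with
invertible parameters, it has the symmetrizing trace
$\tau(T_y)=\delta_{y,1}$ \cite[8.1.1]{GP}.

Let $\lambda=(\lambda^1,\lambda^2)$ be a bipartition of $n$. For a node
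$x=(i,j)$ of $\lambda^s$ and $r\in\{1,2\}$, put
$h^r_x=\lambda^s_i-i+(\lambda^r)'_j-j+1$, the prime denoting the
conjugate partition. Then $h^s_x$ is the usual hook length, and
$|h^r_x|<n$ if $r\ne s$. With $[h]=1+\hat q+\dots+\hat q^{h-1}$, define
\begin{equation}\label{schur}
c_\lambda=\prod_{\{s,r\}=\{1,2\}}\ \prod_{x\in\lambda^s}
[h^s_x]\,\bigl(\hat q^{\,h^r_x}\hat Q_s\hat Q_r^{-1}-1\bigr),
\end{equation}
where the outer product is over $(s,r)=(1,2),(2,1)$. We use the following
facts, for lifts such that no $c_\lambda$ is zero.
\begin{itemize}
\item[(S1)]
$F((\pi))\hat\H_n$ is split semisimple. Its simple modules $V^\lambda$
have Schur elements $c_\lambda$, up to a sign and a power of $\hat q$.
The algebra $\H_n$ is semisimple if all the $c_\lambda$ are units
\cite[Theorems 3.2, 4.2]{CJ1}.
\item[(S2)]
The elements $L_1=T_0$ and $L_{k+1}=\hat q^{-1}T_kL_kT_k$ commute.
$V^\lambda$ has a basis indexed by the standard tableaux of shape
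$\lambda$. On the vector of a tableau with $k$ in the node $(i,j)$ of
$\lambda^s$, the element $L_k$ acts by $\hat q^{j-i}\hat Q_s$ \cite{AK}.
\item[(S3)]
Some rows of the decomposition matrix form a square unitriangular matrix,
because $\hat\H_n$ is cellular \cite[(3.6), (5.5)]{GL}.
\end{itemize}
(S1) and (S3) also hold for $\H^A_n(q)$, with partitions in place of
bipartitions and with $c_\lambda$ the product of the $[h]$ over the hook
lengths.

The {\sf weight} $w(\lambda)$ is the number of the $2n$ factors of
(\ref{schur}) which vanish at $\pi=0$. If $n<2e$, the {\sf standard
lifts} are
\[
\hat q=q(1+\pi),\qquad\hat Q_1=1,\qquad\hat Q_2=-Q(1+\gamma\pi),
\]
where $\gamma\in F$ is outside the image of $\mathbb Z$. Since $e\ne0$ in
$F$ when $e$ is finite, each vanishing factor then has order one in
$\pi$. So $c_\lambda$ has order $w(\lambda)$.

\begin{prop}\label{upper}
\begin{itemize}
\item[(1)]
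If $n<2e$ and all $w(\lambda)\le1$, then $\H_n$ is finite. If moreover
all $w(\lambda)=0$, then $\H_n$ is semisimple.
\item[(2)]
Suppose that $\ch F\ne2$ and all $w(\lambda)\le2$. Then $\H_n$ is finite
or tame in each of the following cases:
\begin{itemize}
\item[(a)] $e=2$, $-Q\notin q^{\mathbb Z}$ and $n\le5$;
\item[(b)] $Q=-1$, and either $n<e$ or $n=e=2$.
\end{itemize}
\end{itemize}
\end{prop}
\begin{proof}
(1) Take the standard lifts. Use (S1), (S3) and Theorem \ref{orders}(2)
with $t=\pi$.

(2) Let $\Lambda$ be the Hecke algebra over $F[[t]]$ obtained by
replacing each quadratic relation of the form $(T_i-a)^2=0$ with
$(T_i-a)^2=t$, and keeping the others. Put $\pi=\sqrt t$ and extend
scalars to $F[[\pi]]$. If $e=2$, divide $T_1,\dots,T_{n-1}$ by $1+\pi$,
which does not change $\tau$. We obtain $\hat\H_n$ with
\[
\hat q=-\frac{1-\pi}{1+\pi}\ \text{ if $e=2$},\qquad
(\hat Q_1,\hat Q_2)=(1+\pi,1-\pi)\ \text{ if $Q=-1$},
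\]
the other parameters being constant. The only factors of (\ref{schur})
which can vanish at $\pi=0$ are $[2]$ and $[4]$ when $e=2$, and
$(\hat Q_1/\hat Q_2)^{\pm1}-1$ when $Q=-1$. Each has order one, since
$\ch F\ne2$. So every $c_\lambda$ divides $\pi^2=t$, and Theorem
\ref{orders}(1) applies.
\end{proof}

\begin{thm}\label{separated}
Let $A$ be $\H^A_n(q)$, or $\H_n(q,Q)$ with $-Q\notin q^{\mathbb Z}$.
Then $A$ is
\begin{itemize}
\item[--] finite if $n<2e$, and semisimple if $n<e$,
\item[--] tame if $e=2$ and $n=4$ or $5$,
\item[--] wild otherwise.
\end{itemize}
\end{thm}
\begin{proof}
A parameter $Q$ with $-Q\notin q^{\mathbb Z}$ exists, and
$\H^A_n(q)\preceq\H_n(q,Q)$. So we need upper bounds for $\H_n(q,Q)$ and
lower bounds for $\H^A_n(q)$. Here $w(\lambda)$ is the number of hook
lengths divisible by $e$, which is at most $n/e$ \cite[2.7.40]{JK}. Also,
$e=2$ forces $\ch F\ne2$. So Proposition \ref{upper} gives the upper
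bounds. For the lower bounds, apply Corollary \ref{products} to the
parabolic subgroups $A_{e-1}^2\subset A_{2e-1}$ and $A_1^3\subset A_5$.
\end{proof}

\subsection{}
Now let $Q=-q^f$. Multiplying $T_0$ by $q^{-f}$ replaces $f$ by $-f$, so
we may assume that $0\le f\le e/2$.

\begin{thm}\label{two}
Let $Q=-q^f$ with $0\le f\le e/2$.
\begin{itemize}
\item[(1)]
If $e\ge3$, then $\H_n(q,Q)$ is
\begin{itemize}
\item[--] finite if $n<\min\{e,2f+4\}$,
\item[--] tame if $f=0$, $4\le n<\min\{e,9\}$ and $\ch F\ne2$,
\item[--] wild otherwise.
\end{itemize}
\item[(2)]
If $e=2$, then $\H_n(q,Q)$ is
\begin{itemize}
\item[--] finite if $n=1$,
\item[--] tame if $n=2$, or if $(n,f)=(3,1)$,
\item[--] wild otherwise.
\end{itemize}
\end{itemize}
Moreover, $\H_n(q,Q)$ is semisimple if $n\le f$.
\end{thm}

The {\sf residue} of the node $(i,j)$ is $j-i$ in $\lambda^1$ and $j-i+f$
in $\lambda^2$, taken modulo $e$. Let $n_i$ be the number of nodes of
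residue $i$. By \cite[\S3]{CJ2}, the number $w(\lambda)$ equals the
weight of Fayers \cite[\S2.1]{Fa}; that is,
\begin{equation}\label{weight}
w(\lambda)=n_0+n_f-\frac12\sum_{i\bmod e}(n_i-n_{i+1})^2.
\end{equation}
This identity is purely combinatorial. For $e=\infty$ it follows from the
case of large $e$.

\begin{lem}\label{size}
If $n<e$ and $w=w(\lambda)$, then $n\ge w(w+f)$.
\end{lem}
\begin{proof}
Some residue does not occur in $\lambda$. Cut the cycle of residues
there, extend $(n_i)$ by zero to $\mathbb Z$, and translate. Then
(\ref{weight}) reads $w=n_0+n_{f'}-\frac12\sum_kd_k^2$ for some
$f'\ge f$, where $d_k=n_k-n_{k+1}$.

Fix $i$, and put $a_k=\delta_{k\ge0}+\delta_{k\ge f'}-\delta_{k\ge i}$.
Since $n_i=\sum_{k\ge i}d_k$ and $\sum_kd_k=0$, we have
\[
w-n_i=\sum_k\Bigl((a_k-\tfrac12)d_k-\tfrac12d_k^2\Bigr)
\le\sum_k\tfrac12a_k(a_k-1).
\]
The inequality holds termwise, because $d_k$ is an integer. The last sum
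is the distance from $i$ to the interval $[0,f']$. Summing over $i$ gives
$n\ge(f'+1)w+w(w-1)\ge w(w+f)$.
\end{proof}

Let $n<e$. By the lemma, all weights are $0$ if $n\le f$, at most $1$ if
$n<2f+4$, and at most $2$ if $n<9$. So Proposition \ref{upper} gives the
upper bounds in Theorem \ref{two}(1), and the final assertion.

Next let $e=2$; the case $n=1$ is trivial. If $f=1$ then $Q=1$, and Lemma
\ref{D} applies. The algebra is tame in type $D_3=A_3$ by Theorem
\ref{separated}. By Corollary \ref{products}(2), it is then tame in type
$D_2=A_1^2\subset A_3$, and wild in type $D_4\supset A_1^3$. If $f=0$ and
$n=2$, then $w(\lambda)=2n_0-(n_0-n_1)^2\le2$. So $\H_2=\H^B_2(-1)$ is
tame by Proposition \ref{upper}(2) and Corollary \ref{products}(2).

Since $\H_n\preceq\H_{n+1}$, it remains to treat the following cases.
\begin{itemize}
\item[(case 1)] $f\ge1$ and $n=e\ge3$.
\item[(case 2)] $f\ge1$ and $n=2f+4<e$.
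\item[(case 3)] $f=0$, and $n=4<e$, or $n=9<e$, or $(n,e)=(3,2)$.
\item[(case 4)] $f=0$ and $n=e\ge3$.
\item[(case 5)] $f=0$, $n=4<e$ and $\ch F=2$.
\end{itemize}
We must show that $\H_n$ is not finite in (case 3) with $n=4$, and that
it is wild in all the others. The proof of (case 5) is in the appendix.

\subsection{}
In all these cases $n<2e$, and we take the standard lifts. For a sequence
$\bi=(i_1,\dots,i_n)$ of residues, an {\sf $\bi$--tableau} is a standard
tableau in which each $k$ occupies a node of residue $i_k$. By
(\ref{weight}), the shapes of the $\bi$--tableaux have a common weight,
which we call the weight of $\bi$.

The commutative $F[[\pi]]$--algebra generated by the $L_k$ is a product
of local rings. By (S2), it therefore contains the idempotent
$\epsilon_\bi$ which projects each $V^\lambda$ onto the span of the
$\bi$--tableaux. We use the same symbol for its image in $\H_n$. Counting
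ranks over $F((\pi))$, we find that
$\dim\epsilon_\bj\H_n\epsilon_\bi$ is the number of pairs consisting of a
$\bj$--tableau and an $\bi$--tableau of the same shape.

\begin{defn}
The sequence $\bi$ is {\sf binary} if $\bi$--tableaux exist, their shapes
are pairwise distinct, and in building them entry by entry there are
never more than two choices for the next node.
\end{defn}

\begin{lem}\label{binary}
Let $\bi$ be binary of weight $w$. Let $\epsilon$ be a primitive
idempotent of $\epsilon_\bi\H_n\epsilon_\bi$, and put
$E=\epsilon\H_n\epsilon$ and $R=\Rad E$.
\begin{itemize}
\item[(1)]
$E$ is commutative, $\dim E\ge2^w$ and $R^{w+1}=0$.
\item[(2)]
$\H_n$ is not finite if $w=2$, and is wild if $w=3$.
\item[(3)]
If $w=2$ and, for some $\bj$, exactly one $\bj$--tableau has the shape of
an $\bi$--tableau, then $\H_n$ is wild.
\end{itemize}
\end{lem}
\begin{proof}
(1) As the shapes are distinct,
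$\epsilon_\bi F((\pi))\hat\H_n\epsilon_\bi$ is spanned by orthogonal
idempotents $p_\fs$, one for each $\bi$--tableau $\fs$. By (S1),
$\tau(p_\fs)$ has order $-w$. Lift $\epsilon$ to
$\hat\epsilon=\sum_{\fs\in S}p_\fs$ in $\hat\H_n$. Then
$\hat E=\hat\epsilon\hat\H_n\hat\epsilon$ is a local order in
$M=\bigoplus_{\fs\in S}F[[\pi]]p_\fs$, so $\Rad\hat E\subset\pi M$. By
(\ref{selfdual}), $\pi^wM\subset\hat E$. Hence
$(\Rad\hat E)^{w+1}\subset\pi\hat E$, that is, $R^{w+1}=0$.

Arrange the tableaux in $S$ as the leaves of a binary tree, whose
vertices are their initial subtableaux. Suppose that the path to $\fs$
passes through $b$ forks. At a fork where $k$ is inserted, let $\rho_k$
be the eigenvalue of $L_k$ on the branch not containing $\fs$. The two
competing nodes have the same residue. They lie in different components,
or their values of $j-i$ differ by exactly $e$, since $n<2e$. Either way,
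the two eigenvalues differ by an element of order one. Hence
\[
\hat\epsilon\prod_{\text{forks}}(L_k-\rho_k)=(\text{unit})\,\pi^bp_\fs .
\]
This element lies in $\hat E$, so applying $\tau$ gives $b\ge w$. A
binary tree with at least $w$ forks on the path to every leaf has at
least $2^w$ leaves. So $\dim E=|S|\ge2^w$.

(2) If $w=2$ and $g(\epsilon)\le1$, then $\dim E\le3$. If $w=3$ and
$g(\epsilon)\le2$, then $\dim E\le1+2+3+1=7$, because $R^3$ lies in the
socle of $E$, which is simple. Both contradict (1). So
$g(\epsilon)\ge w$, and Lemma \ref{loops}(1) applies.

(3) We have $\dim\epsilon_\bj\H_n\epsilon_\bi=1$. So there are primitive
summands $\epsilon$ of $\epsilon_\bi$ and $\epsilon'$ of $\epsilon_\bj$
with $\dim\epsilon'\H_n\epsilon=1$. Since $g(\epsilon)\ge2$, Lemma
\ref{loops}(3) applies.
\end{proof}

\subsection{}
We now go through the cases.

\medskip\noindent
(case 1) Here $1\le f\le e-2$. Take $\bi=(0,1,\dots,e-1)$, of weight $2$.
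There are two choices for the entry of residue $f$, two for the last
entry, and one for each other entry. The shapes are
\[
((e),\emptyset),\quad((e-1,1),\emptyset),\quad
((f),(e-f)),\quad((f,1),(e-f-1)),
\]
so $\bi$ is binary. Take $\bj=(f,\dots,e-1,0,\dots,f-1)$. The first $e-f$
entries of a $\bj$--tableau lie in the first row of the second component.
So only the third shape above can occur, and it occurs once. By Lemma
\ref{binary}(3), $\H_n$ is wild.

\medskip\noindent
(case 2) Take
\[
\bi=(0,1,\dots,f+1,\ -1,0,\dots,f),\qquad
\bj=(f,\ 0,1,\dots,f-1,\ -1,0,\dots,f+1).
\]
The residues $-2,\dots,f+2$ are distinct, and both sequences have weight
$2$. For $\bi$ there are two choices at each entry of residue $f$, and no
other choices. The second components of the four shapes are
\[
\emptyset,\quad(1),\quad(2,1),\quad(2,2),
\]
so $\bi$ is binary. For $\bj$ there are two choices at the first entry of
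residue $f-1$ and at the last entry, and no other choices. The second
components are
\[
(1^2),\quad(2,1),\quad(1^3),\quad(2,1^2).
\]
The only common shape is $((f+1,f),(2,1))$. By Lemma \ref{binary}(3),
$\H_n$ is wild.

\medskip\noindent
(case 3) For $n=4$ and $n=9$ take
\[
\bi=(0,1,-1,\ 0)\qquad\text{and}\qquad
\bi=(0,1,2,-1,-2,\ 0,1,-1,\ 0).
\]
These list the diagonal hooks of a square, and have weights $2$ and $3$.
An $\bi$--tableau amounts to a choice of component for each hook, and its
shape determines this choice. So both sequences are binary.

For $(n,e)=(3,2)$ take $\bi=(0,1,0)$, of weight $3$. There are two
choices at each step. The eight shapes are $((3),\emptyset)$,
$((1^3),\emptyset)$, $((2),(1))$, $((1^2),(1))$ and those with the
components interchanged. So $\bi$ is binary. In all three instances,
Lemma \ref{binary}(2) gives what is required.

\medskip\noindent
(case 4) Sending $T_0$ to the central element $1+X$ defines a surjection
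$\H_e\to\H^A_e(q)\otimes F[X]/(X^2)$. A partition of $e$ has at most one
hook of length $e$, so Theorem \ref{orders}(2) applies to $\H^A_e(q)$,
with $\hat q=q(1+t)$. By Corollary \ref{products}(1), one of its Brauer
trees has two adjacent edges. They give an idempotent $\epsilon$ with
$\epsilon\H^A_e(q)\epsilon\simeq N$. By Lemma \ref{N}, $\H_e$ is wild.

\medskip
Together with the appendix, this proves Theorem \ref{two}.

\section{The case of one parameter Hecke algebras}

\begin{thm}\label{one}
Let $W$ be of type $A_{n-1}$, $B_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$, with
$\ch F\ne2$ in the last two cases. Then $\H_W(q)$ is
\begin{itemize}
\item[--] finite if $m(W)\le1$, and semisimple if $m(W)=0$,
\item[--] tame if $e=2$ and $m(W)=2$,
\item[--] wild otherwise.
\end{itemize}
\end{thm}
\begin{proof}
We have $P_W(x)=\prod_d(x^d-1)/(x-1)$. The degrees $d$ are $2,3,\dots,n$
in type $A_{n-1}$, are $2,4,\dots,2n$ in type $B_n$, and are
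$2,4,\dots,2n-2,n$ in type $D_n$. The factor for $d$ vanishes at $q$
exactly when $e$ divides $d$. The root is simple if $d=e$, or if $d=2e$
and $\ch F\ne2$. Recall that $\H^B_n(q)=\H_n(q,q)$, and that $\H^D_n(q)$
has the type of $\H_n(q,1)$ by Lemma \ref{D}.

Suppose that $W$ is of type $A_{n-1}$, or that $e$ is odd or infinite.
Then $m(W)=0$ exactly when $n<e$, and $m(W)\le1$ exactly when $n<2e$. In
type $A_{n-1}$ with $e=2$, we have $m(W)=2$ exactly when $n=4$ or $5$. In
types $B$ and $D$, neither $-q$ nor $-1$ is a power of $q$. So the result
is Theorem \ref{separated}.

Suppose that $W$ is of type $B_n$ or $D_n$, and that $e$ is even. Then
Theorem \ref{two} applies, with $f=e/2-1$ for $B_n$ and $f=e/2$ for
$D_n$. We have $m(W)=0$ exactly when $n\le f$, and $m(W)\le1$ exactly
when $n<e$. If $e\ge4$, then $f\ge1$ and $2f+4>e$, so Theorem
\ref{two}(1) gives the result. If $e=2$, then $m(B_2)=2$ and all the
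other groups have $m(W)\ge3$, so Theorem \ref{two}(2) gives the result.
\end{proof}

\begin{rem}\label{bad}
If $\ch F=2$, then $\H^B_n(q)=\H_n(q,-q)$. By Theorem \ref{two} with
$f=1$, this algebra is finite for $n<\min\{e,6\}$ and wild otherwise. For
$n=6$ and $e=7$ it is wild although $P_W(q)\ne0$. So the assumption on
the characteristic cannot be dropped.
\end{rem}

\section{The general case}

\begin{thm}\label{final}
Let $W$ be a finite Weyl group of classical type, not necessarily
irreducible, and let $q\ne1$ have order $e$. Assume that $\ch F\ne2$ if
$W$ has a factor of type $B$ or $D$. Then $\H_W(q)$ is
\begin{itemize}
\item[--] finite if $(x-q)^2$ does not divide $P_W(x)$,
\item[--] tame if $e=2$ and $q$ is a root of $P_W(x)$ of multiplicity
exactly two,
\item[--] wild otherwise.
\end{itemize}
\end{thm}
\begin{proof}
Write $W=W_1\times\dots\times W_r$ with each $W_i$ irreducible. Then
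$\H_W(q)$ is the tensor product of the $\H_{W_i}(q)$, and
$m(W)=\sum_im(W_i)$. A factor with $m(W_i)=0$ is a product of matrix
algebras by Theorem \ref{one}, so we may discard it. If at most one
factor remains, Theorem \ref{one} gives the result.

So let $r\ge2$ and all $m(W_i)\ge1$. If $e\ge3$, then $\H_W(q)$ is wild
by Corollary \ref{products}(1).

Let $e=2$. We have $m(W_i)=1$ only for the types $A_1$ and $A_2$. Every
other $W_i$ has a parabolic subgroup of type $A_1^2$ or $B_2$. Hence, if
$m(W)\ge3$, then $W$ has a parabolic subgroup of type $A_1^3$ or
$B_2\times A_1$, and $\H_W(q)$ is wild by Corollary \ref{products}(2).

If $m(W)=2$, then $r=2$ and both factors have type $A_1$ or $A_2$. Now
$\H^A_2(-1)\simeq F[X]/(X^2)$. The algebra $\H^A_3(-1)$ maps onto
$F[X]/(X^2)$ by $T_1,T_2\mapsto X-1$, and onto $M_2(F)$ by
\[
T_1\mapsto-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_2\mapsto-\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
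\]
Comparing dimensions, it is the product of these two algebras. So
$\H_W(q)$ is Morita--equivalent to a product of $F[X,Y]/(X^2,Y^2)$ with
finite algebras. The first factor is special biserial, and it is not
finite by Lemma \ref{loops}(1). Thus $\H_W(q)$ is tame.
\end{proof}

\section{Appendix}
We prove (case 5) of Theorem \ref{two}. Let $\ch F=2$, $f=0$ and $n=4<e$.
Then $Q=1$, so $\H_4=B\oplus T_0B$ with $B=\H^D_4(q)$, as in the proof of
Lemma \ref{D}. This is a $\mathbb Z/2$--grading in which every $L_k$ is
odd.

Take the lifts $\hat q=q$, $\hat Q_1=1$, $\hat Q_2=1+\pi$. By (S2), $L_k$
is killed on the image of $\epsilon_\bi$ by
$(L_k-q^{i_k}\hat Q_1)(L_k-q^{i_k}\hat Q_2)$. So
$L_k^2\epsilon_\bi=q^{2i_k}\epsilon_\bi$ in $\H_4$. Hence each
$\epsilon_\bi$ is a polynomial in the $L_k^2$, and lies in $B$. Put
\[
\epsilon=\epsilon_{(0,1,-1,0)},\qquad
\epsilon'=\epsilon_{(0,0,1,-1)}\,\frac{T_1+1}{q+1}.
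\]
The $(0,0,1,-1)$--tableaux form four pairs, the two tableaux of a pair
differing by the exchange of $1$ and $2$. Their shapes are $((2,1),(1))$,
$((1),(2,1))$, $((2),(1^2))$ and $((1^2),(2))$. In the seminormal
representation \cite{AK}, $T_1$ commutes with $\epsilon_{(0,0,1,-1)}$,
and it has both eigenvalues $q$ and $-1$ on the span of each pair. So
$\epsilon'$ is an idempotent of $B$, orthogonal to $\epsilon$, whose lift
has rank one on each of these four shapes. The first two of them are also
among the four shapes for $\epsilon$. Hence, for $\eta=\epsilon+\epsilon'$
and $A=\eta\H_4\eta$,
\[
\dim\epsilon A\epsilon=\dim\epsilon'A\epsilon'=4,\qquad
\dim\epsilon A\epsilon'=\dim\epsilon'A\epsilon=2.
\]

The element $z=(L_1+\dots+L_4)\eta$ is odd and central in $A$, and
$z^2=(q+q^{-1})^2\eta\ne0$. So $A\simeq A_0\otimes F[X]/(X^2)$, where
$A_0=\eta B\eta$. The algebra $A_0$ is symmetric, and its four
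corresponding dimensions are $2,2,1,1$.

Let $\mu$ and $\nu$ span $\epsilon'A_0\epsilon$ and
$\epsilon A_0\epsilon'$. As $A_0$ is symmetric, $\nu\mu\ne0$ and
$\mu\nu\ne0$. The algebra $\epsilon A_0\epsilon$ is local, since
$\epsilon$ is primitive by Lemma \ref{binary}(1). The element $\nu\mu$ is
not a unit in it, for otherwise $\mu\,\epsilon A_0\epsilon$ would have
dimension two. So $\nu\mu$ lies in the radical, and kills $F\mu$ and
$F\nu$; that is, $\mu\nu\mu=\nu\mu\nu=0$. It follows that
$\epsilon,\epsilon',\mu,\nu,\mu\nu,\nu\mu$ is a basis of $A_0$, and that
$A_0\simeq N$. By Lemma \ref{N}, $\H_4$ is wild.

\end{document}
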